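\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\textup{i}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}

\begin{document}
\title[Periodic finite-gap solutions of the focusing NLS equation]{Classification of periodic finite-gap solutions of the focusing nonlinear Schr\"odinger equation}
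\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to deformation, the periodic $n$-gap solutions of the equation
$$\ii v_t+v_{xx}+2|v|^2v=0.$$
They form a manifold of dimension $2n+2$. Each of them can be shrunk to zero without changing the period or the number of gaps, and the connected components are determined by three explicit arithmetic invariants. We also give a parametrization of Marchenko--Ostrovskii type and find the exact mass below which it covers all periodic spectral curves.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{K} it was proved that the equation
\be\label{NLS}
\ii v_t+v_{xx}+2|v|^2v=0
\ee
defines a global flow on the set of periodic $n$-gap potentials, and in \cite{IK} the finite-gap solutions were written in theta functions; see also \cite{Pr}. These formulas give a periodic function only under transcendental conditions on the branch points. The set on which the flow acts is therefore not described by them.

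For the self-adjoint problem such a description comes from the conformal maps of Marchenko and Ostrovskii \cite{MO}, \cite{Kor}: one chooses the integer labels of the open gaps and one positive number for each label. For the non-self-adjoint problem Grinevich and Schmidt \cite{GS} constructed period preserving deformations and encoded the periodic curves by graphs with continuous parameters. As the invariant separating the components of their moduli space they gave the divisibility of the vector of periods, denoted below by $d$. Calini and Ivey \cite{CI} used these deformations to open gaps of small size. For the polynomial Pell--Abel equation over $\C$, Bogatyr\"ev and Gendron \cite{BG} classified the components by a parity invariant.

In the present paper we find all components of the set of periodic $n$-gap potentials of (\ref{NLS}), for every $n$, with no restriction on the amplitude and with singular spectral curves included (Theorem \ref{main}). Every such potential can be deformed, at fixed $n$, to a small one with labels $k_1<\dots<k_{n+1}$. In contrast to the self-adjoint case, the labels can change along a deformation. What is preserved is exactly the greatest common divisor $d$ of their differences, their residues modulo $2d$, and their alternating sum. The second invariant is the analogue of that of \cite{BG}; the third comes from the focusing reality condition. We also prove that the labels and $n+1$ positive numbers parametrize all periodic curves below an explicit mass, and that this mass cannot be increased (Theorem \ref{mass}). The related results of \cite{KLTZ} concern an unspecified neighbourhood of zero. To our knowledge both theorems are new.

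Critical values of the quasimomentum were used as local coordinates in \cite{MO}, \cite{GS}, \cite{GK}. The gluing of curves from flat pieces occurs in \cite{GS}, \cite{BG}, and the affine deformation of Section 4 is a standard operation on flat surfaces.

\section{Manifold of periodic finite-gap potentials}

By scaling we take the period to be $\pi$. We put $N=n+1$ and write $\C_+$ for the upper half-plane. A prime denotes $d/dz$ unless stated otherwise. Let $C(x,z)$ be the solution of
$$
C_x=UC,\qquad C(0,z)=I,\qquad U=\begin{pmatrix}-\ii z&-v\\ \bar v&\ii z\end{pmatrix},
$$
and let $\Phi(z)=C(\pi,z)$ be the monodromy matrix. Denote by $\cW$ the set of matrices
$$
W(z)=\begin{pmatrix}\ii f&\psi\\ \varphi&-\ii f\end{pmatrix},\qquad \varphi(z)=-\overline{\psi(\bar z)},
$$
where $f$ is a real monic polynomial of degree $N$, $\psi=\psi_nz^n+\dots+\psi_0$, and $f,\psi,\varphi$ have no common zero. This set is the complement in $\R^{3N}$ of a closed semialgebraic set of codimension two, so it is connected. The polynomial $P=\det W=f^2-\psi\varphi$ is positive on $\R$.

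\begin{Def*}
A smooth $\pi$-periodic potential $v$ is $n$-gap if $\Phi=gI-hW$ with entire functions $g,h$ and $W\in\cW$. The set of these potentials is denoted by $\cV_n$.
\end{Def*}

This is the definition of \cite{K}, with common factors of $f,\psi,\varphi$ moved into $h$. We use the following facts from \cite[Sections 2--4]{K}. The autonomous system
\be\label{Wx}
W_x=[U,W],\qquad v=\psi_n,
\ee
has a global solution $W(x)=CW(0)C^{-1}$ for every $W(0)\in\cW$. An $n$-gap potential is recovered in this way from its matrix $W$. Equation (\ref{NLS}) acts through a second autonomous system, which preserves $P$ and $\cV_n$.

We regard $\cV_n$ as a subset of $\cW$. Its topology agrees with both the $C^\infty$ and the $L^2$ topology. Indeed, $v$ depends continuously on $W$ by (\ref{Wx}), and $W$ is the unique solution, of the given polynomial form, of the linear system $[W,\Phi]=0$, whose coefficients are continuous in $v\in L^2$.

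Call a real monic polynomial $P$ of degree $2N$ \emph{admissible} if there is a function $p(z)=z+O(1/z)$, holomorphic for large $|z|$ and real on $\R$, such that
\be\label{gh}
g=\cos\pi p,\qquad h=\frac{\sin\pi p}{\sqrt P}\qquad(\sqrt P\sim z^N)
\ee
extend to entire functions. With $Q=p'\sqrt P$ we then have
\be\label{id}
g^2+Ph^2=1,\qquad g'=-\pi hQ,\qquad 2\pi gQ=P'h+2Ph'.
\ee
Thus $Q=g(gQ)+Ph(hQ)$ is entire, and so it is a real monic polynomial of degree $N$. By the last identity, every multiple zero of $P$ is a zero of $Q$, and the greatest common divisor of $P$ and $h$ divides $Q$. Let $\cP$ be the set of admissible polynomials that are positive on $\R$, and $\cP^\circ$ the subset of those with simple zeroes.

\begin{lem}\label{crit}
A matrix $W\in\cW$ belongs to $\cV_n$ if and only if $P=\det W\in\cP$. In this case $\Phi=gI-hW$ with the functions (\ref{gh}). These functions are determined by $P\in\cP$ and depend on it continuously.
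\end{lem}
\begin{proof}
For large $|z|$ write $W=\ii\sqrt P\,G\sigma_3G^{-1}$, where $\sigma_3=\operatorname{diag}(1,-1)$, $\det G=1$, and $G=I+O(1/z)$ is holomorphic at infinity and depends smoothly on $W$. Along a solution of (\ref{Wx}) the matrix $G(x)^{-1}C(x)G(0)$ is diagonal and unimodular. Its logarithmic derivative is the diagonal part of $G^{-1}UG-G^{-1}G_x$, which equals $-\ii z\sigma_3+O(1/z)$. Hence
$$
C(\pi)=G(\pi)e^{-\ii\pi\vartheta\sigma_3}G(0)^{-1},\qquad\vartheta=z+O(1/z).
$$
If $W\in\cV_n$, then $G(\pi)=G(0)$ and (\ref{gh}) holds with $p=\vartheta$. Conversely, let $P\in\cP$. The entire matrix $C(\pi)(gI+hW)$ equals $G(\pi)e^{\ii\pi(p-\vartheta)\sigma_3}G(0)^{-1}=I+O(1/z)$, so it is $I$. Therefore $C(\pi)=gI-hW$ and $W(\pi)=W(0)$, and $v$ is periodic.

Finally, every positive $P$ is $\det W$ for a matrix $W\in\cW$ that depends continuously on $P$. To obtain it, write the monic factor of $P$ with zeroes in $\C_+$ as $f+\ii\psi$ with real $f,\psi$, and put $\varphi=-\psi$. This gives the last assertion.
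\end{proof}

In the next lemma real zeroes of $P_0$ are allowed. A dot denotes a variation.

\begin{lem}\label{loc}
Let $P_0$ be admissible, with functions $p_0,g_0,h_0$. There is a real-analytic manifold $\cM\ni P_0$ of dimension $N$ that consists of admissible polynomials and contains every admissible $P$ for which $(P,g,h)$ is close enough to $(P_0,g_0,h_0)$. On $\cM$ the functions $p,g,h$ depend analytically on $P$. The tangent space of $\cM$ at $P_0$ is given by
\be\label{tan}
\oint\frac{g_0h_0R\,\dot P}{P_0}\,dz=0\quad\text{for all polynomials $R$ with }\deg R\le n,
\ee
where the integral is taken over a large circle.
\end{lem}
\begin{proof}
Let $D$ be a closed disc centred at $0$ with all zeroes of $P_0$ in its interior. For real monic $P$ near $P_0$ the function $\delta=(g_0^2+Ph_0^2)^{1/2}$ is holomorphic and close to $1$ on $D$. Near $\partial D$ define a function $q$ close to $p_0$ by $e^{\pm\ii\pi q}=(g_0\pm\ii h_0\sqrt P)/\delta$. Let $\cM$ be given by the $N$ real equations
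$$
F_j(P):=\frac1{2\pi\ii}\oint_{\partial D}\frac{(q-z)z^j}{\sqrt P}\,dz=0,\qquad 0\le j\le n.
$$
If they hold, the Laurent series of $(q-z)/\sqrt P$ is $b+O(z^{-N-1})$, where $b$ is its regular part. Then $p=q-b\sqrt P$ extends outside $D$ as $z+O(1/z)$, and the addition formulas show that the functions (\ref{gh}) extend into $D$.

Conversely, let $(P,g,h)$ be close to $(P_0,g_0,h_0)$. Then $e^{\ii\pi(q-p)}$ is close to $1$ on $\partial D$. As $p$ and $p_0$ have mean zero there, $q-p$ is small. Since $\sin\pi(q-p)=\sqrt P\,(h_0g-g_0h)/\delta$, the function $(q-p)/\sqrt P$ extends holomorphically into $D$, and all $F_j$ vanish.

At $P_0$ we have $\dot q=g_0h_0\dot P/(2\pi\sqrt{P_0})$. The variation of $1/\sqrt P$ adds to the integrand a term $O(z^{-3})$ holomorphic outside $D$. So the linear combinations of the $dF_j$ are the functionals (\ref{tan}). If such a functional vanishes for all $\dot P$ of degree less than $2N$, then $h_0R/P_0$ is entire. The greatest common divisor of $P_0$ and $h_0$ has degree at most $N$, so $R$ has at least $N$ zeroes and $R=0$. Thus the $dF_j$ are independent.
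\end{proof}

\begin{lem}\label{man}
$\cV_n$ is a real-analytic manifold of dimension $2N$. The natural maps between the sets of connected components of $\cV_n$, $\cP$ and $\cP^\circ$ are bijective. Over $\cP^\circ$ the map $\det$ is a fibre bundle with connected fibres.
\end{lem}
\begin{proof}
By Lemmas \ref{crit} and \ref{loc}, $\cP$ is a manifold of dimension $N$. The complexified differential of $\det$ on $\cW$ is $2f\dot f-\varphi\dot\psi-\psi\dot\varphi$, where $\dot f,\dot\psi,\dot\varphi$ are arbitrary polynomials of degree at most $n$. It is onto, since $\psi+c\varphi$ is prime to $f$ for a suitable constant $c$. Hence $\det$ is a submersion and $\dim\cV_n=2N$.

Any $P\in\cP\setminus\cP^\circ$ is $S^2P_1$, where $P_1$ is positive, has simple zeroes, and is admissible with the same $g$. The real polynomial $S$ has no real zeroes, so $\deg P_1\le2N-4$ and $P_1$ varies in manifolds of dimension at most $N-2$. The zeroes of $S$ are zeroes of $1-g^2$, so there are at most countably many $S$ for each $P_1$. Therefore the analytic set $\cP\setminus\cP^\circ$ has codimension at least two, and so has its preimage in $\cV_n$. Removing them does not change the sets of components.

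Over the set of all positive polynomials with simple zeroes the submersion $\det$ is proper, because $f^2+|\psi|^2=P$ on $\R$. So it is a fibre bundle. Its total space is $\cW$ minus a set of codimension two, which is connected, and it has a section by the proof of Lemma \ref{crit}. Hence the fibres are connected.
\end{proof}

\section{Gluing of the quasimomentum plane}

Let $Z(p)=p+O(1/p)$ be the function inverse to $p(z)$ near infinity. We shall use two remarks on convergence.

(C1) Suppose that for a sequence of admissible $P_m$ the functions $Z_m$ are univalent in one domain $|p|>r$ and omit there the zeroes of $P_mQ_m$. The set omitted by such a function lies in $|z|\le2r$ \cite[Chapter 1]{Po}. So $P_m$ and $Q_m$ converge along a subsequence. Then $p_m$ converges in $|z|>2r$, and $g_m,h_m$ converge locally uniformly in $\C$ by the maximum principle. The limit polynomial is admissible.

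(C2) Suppose that $g_m\to g\not\equiv\mathrm{const}$, that the arcs $\Gamma_m$ lie in a fixed disc, and that $\operatorname{diam}g_m(\Gamma_m)\to0$. Then $\operatorname{diam}\Gamma_m\to0$, for otherwise $g$ would be constant on a nondegenerate continuum.

Now fix integers $k_1<\dots<k_N$, which we call \emph{labels}, and put
$$
A_k=\{a\in\R^N:\ a_j>0,\quad a_j+a_{j+1}<k_{j+1}-k_j\}.
$$
For $a$ in the closure $\bar A_k$ take the closed upper half-plane of the variable $p$ and identify
\be\label{glue}
k_j+\xi\sim k_j-\xi,\qquad 0\le\xi\le a_j,\quad 1\le j\le N.
\ee
Attach the mirror image along the remaining boundary and add the point $\infty$. The result is a sphere $X_{k,a}$ with the flat metric $|dp|$, hence a Riemann surface. If $a_j>0$, the angle at $k_j$ and at its mirror image is $\pi$. The ends of an isolated glued interval form one point of angle $4\pi$; the ends of a chain of $r$ touching intervals form one point of angle $2\pi(r+1)$.

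Let $Z=Z_{k,a}=p+O(1/p)$ be the conformal map of $X_{k,a}$ onto the Riemann sphere. It commutes with conjugation. The function $\cos\pi p$ respects (\ref{glue}), so $g(Z(p))=\cos\pi p$ defines an entire function $g$. Put
$$
P_{k,a}=\prod_{j=1}^N(z-E_j)(z-\bar E_j),\qquad E_j=Z(k_j+\ii0).
$$
At a point of angle $\theta$ where $p$ is an integer, $1-g^2$ has a zero of order $\theta/\pi$. It follows that $(1-g^2)/P_{k,a}$ is the square of an entire function, so $P_{k,a}$ is admissible. It lies in $\cP^\circ$ if all $a_j$ are positive.

\begin{lem}\label{cont}
The polynomial $P_{k,a}$ and its functions $p,g,h$ are continuous in $a\in\bar A_k$.
\end{lem}
\begin{proof}
Let $a^{(m)}\to a$, and pass to a subsequence as in (C1). On the closed upper half-plane the maps $Z_m$ are locally uniformly bounded by (C1) and locally equicontinuous by (C2). Any limit of them respects (\ref{glue}) and is real outside the glued intervals. Together with its reflection it defines a continuous map of $X_{k,a}$ that is holomorphic off the seams, hence everywhere. Its only pole is at $\infty$, where it is $p+O(1/p)$. So it equals $Z_{k,a}$.
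\end{proof}

Let now $P\in\cP$. The set $\Sigma=g^{-1}[-1,1]$ is the spectrum of the Dirac operator on the line. It contains $\R$ and coincides with $\R$ outside a large disc. Put $\Omega=\C_+\setminus\Sigma$. The branches of $p$ differ by the maps $p\mapsto\pm p+2l$, $l\in\Z$. So $|\im p|$ is a continuous function on $\C$, zero on $\Sigma$, and positive and harmonic elsewhere. By the maximum principle $\Omega$ has no bounded components, and hence it is connected.

\begin{lem}\label{inv}
The continuation of $Z$ along a segment in $\C_+$ takes values in $\Omega$ and can be obstructed only by reaching a zero of $Q$ in $\Omega$. If $Z$ extends to all of $\C_+$, then it maps $\C_+$ conformally onto $\Omega$, and $Q\ne0$ in $\Omega$.
\end{lem}
\begin{proof}
The lift of a segment has finite length in the metric $|dp|$, so it is bounded. It stays away from $\Sigma$, since $|\im p|$ takes the value $\im\zeta$ at $Z(\zeta)$. This proves the first claim. If $Z$ is defined in $\C_+$, the same relation and $Z(\infty)=\infty$ show that $Z:\C_+\to\Omega$ is proper. Its degree is one, as is seen near $\ii\infty$.
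\end{proof}

\begin{lem}\label{cell}
Let $P\in\cP$. The polynomial $Q$ has $N$ simple real zeroes if and only if $P=P_{k,a}$ with $a\in A_k$. The pair $(k,a)$ is unique.
\end{lem}
\begin{proof}
For $a\in A_k$ the $N$ points of angle $4\pi$ are simple real zeroes of $dp$.

Conversely, let the zeroes of $Q$ be real and simple. Then $P\in\cP^\circ$. From $dp=Q\,dz/\sqrt P$ we see that the bounded set $\Sigma\cap\C_+$ is a smooth curve with an end at each zero of $P$ in $\C_+$. It meets $\R$ only at the zeroes of $Q$, with one arc at each. Since $\Omega$ is connected, there are no closed loops and no arc returns to $\R$. So $\Omega$ is $\C_+$ with $N$ disjoint slits, which join the zeroes of $Q$ to those of $P$.

By Lemma \ref{inv}, $Z$ maps $\C_+$ conformally onto $\Omega$, and it extends continuously to $\R$. The tips of the slits are the images of integers $k_j$. Let $a_j$ be the lengths of the slits in the metric $|dp|$. Since $Z$ preserves this length, it respects (\ref{glue}), and $a\in A_k$. Therefore $Z=Z_{k,a}$. The construction recovers $(k,a)$ from $P$.
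\end{proof}

We denote by $\cS_k\subset\cV_n$ the set of potentials with $P=P_{k,a}$, $a\in A_k$. It is nonempty and connected by Lemmas \ref{man} and \ref{cont}.

\section{Motion of the zeroes of $Q$ to the real axis}

For a tangent vector to $\cP$ put $R=\dot p\sqrt P$. As in (\ref{id}),
\be\label{var}
\dot g=-\pi hR,\qquad 2\pi gR=\dot Ph+2P\dot h,
\ee
and $R$ is a real polynomial of degree at most $n$. If $P$ and $h$ have no common zero, then $R=0$ implies that $P$ divides $\dot P$, so that $\dot P=0$. At such a point every $R$ occurs.

\begin{lem}\label{gen}
For $P$ in a dense subset of $\cP^\circ$ the zeroes $\la_j$ of $Q$ are simple, and the values $c_j=g(\la_j)$ are distinct, differ from $\pm1$, and are nonreal when $\la_j$ is nonreal.
\end{lem}
\begin{proof}
On $\cP^\circ$ the map $P\mapsto g$ is injective, because the zeroes of $P$ are the zeroes of odd order of $1-g^2$. So its differential is injective on an open dense set, and there every $R$ occurs. On a smaller open dense set the multiplicities of the $\la_j$ as zeroes of $Q$ and of $g'$ are locally constant. There $\la_j$ is smooth, and $\dot g-\dot c_j=-\pi hR-\dot c_j$ vanishes at $\la_j$ to at least the same order as $hQ$.

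If $c_j=\pm1$ on an open set, this gives $R(\la_j)=0$ for all $R$, which is false. So we may assume $c_j\neq\pm1$, and then $h(\la_j)\ne0$. A multiple zero of $Q$ would give $(hR)'(\la_j)=0$ both for $R=1$ and for $R=z$, which is also false. Finally, $\dot c_j=-\pi h(\la_j)R(\la_j)$. Hence the $c_j$, subject to conjugation symmetry, are local coordinates, and the lemma follows.
\end{proof}

\begin{thm}\label{red}
Every component of $\cP$ contains a polynomial $P_{k,a}$ with $a\in A_k$.
\end{thm}
\begin{proof}
In the given component choose $P$ for which $Q$ has the largest number of sign changes on $\R$. A small perturbation does not decrease this number, so we may take $P$ as in Lemma \ref{gen}. By Lemma \ref{cell} it is enough to show that $Q$ has no nonreal zeroes. Suppose it has some. Those in $\C_+$ lie in $\Omega$; for each of them choose $\zeta_j\in\C_+$ with $\cos\pi\zeta_j=c_j$.

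Take a large real $\xi$. By Lemma \ref{inv}, $Z$ cannot be continued along all rays from $\xi$ into $\C_+$. Hence, after renumbering and a suitable choice of $\zeta_1$, the segment $[\xi,\zeta_1]$ lifts to an arc $\Gamma$ from a real point to the zero $\la_1\in\Omega$. This remains true when $\xi$ is slightly changed, since $p-\zeta_1$ is the square of a local coordinate at $\la_1$. Put $\sigma=(\xi-\re\zeta_1)/\im\zeta_1$. We choose $\xi$ so that the numbers
\be\label{lim}
\cos\pi(\re\zeta_j+\sigma\im\zeta_j)
\ee
differ from $\pm1$ and from the values of $g$ at the real zeroes of $Q$.

For $w\in\C_+$ let $T_w(p)=\re p+w\im p$. This map commutes with $p\mapsto\pm p+2l$. Therefore
$$
\phi_w(\cos\pi p)=\cos\pi T_w(p)
$$
defines a quasiconformal homeomorphism $\phi_w$ of $\C$, equal to the identity on $[-1,1]$. Put $H_w=\phi_w\circ g$ in the closed upper half-plane and extend it by $H_w(\bar z)=\overline{H_w(z)}$. This map is quasiregular, and its Beltrami coefficient in $\C_+$ is $\frac{1+\ii w}{1-\ii w}\,\overline{p'}/p'$. By the Ahlfors--Bers theorem \cite{AB} there is a quasiconformal homeomorphism $\chi_w$ of $\C$ with the same coefficient as $H_w$. It commutes with conjugation and depends continuously on $w$. The function $g_w=H_w\circ\chi_w^{-1}$ is entire.

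Let $B_w$ be equal to $T_w$ in the upper half-plane and be extended by symmetry. Near infinity $g_w=\cos\pi p_w$, where $p_w=B_w\circ p\circ\chi_w^{-1}$ is real, holomorphic and univalent. Composing $\chi_w$ with a real affine map, continuous in $w$, we arrange that $p_w=z+O(1/z)$. The nonreal zeroes of $1-g^2$ keep their multiplicities. The real zeroes of $1-g_w^2$ have even order, because $|g_w|\le1$ on $\R$. So the polynomial $P_w$ whose zeroes are the images under $\chi_w$ of those of $P$ belongs to $\cP^\circ$. It lies in our component, since $P_{\ii}=P$. The $N$ points $\chi_w(\la_j)$ are critical for $g_w$, with values different from $\pm1$, so they are the zeroes of $Q_w$.

Now let $w=\sigma+\ii\tau$ and $\tau\to+0$. Choose $r$ so that $Z$ is univalent in $|p|>r$ and omits there $\Gamma$ and the zeroes of $PQ$. For $\tau\le1$ the map $Z_w=\chi_w\circ Z\circ B_w^{-1}$ is univalent in $|p|>(2+|\sigma|)r$ and omits $\chi_w(\Gamma)$ and the zeroes of $P_wQ_w$. By (C1) we obtain, along a subsequence, an admissible limit $P_0$, nonnegative on $\R$, with functions $g_0,h_0,Q_0$.

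The values of $g_0$ at the zeroes of $Q_0$ are the numbers (\ref{lim}) and the old real $c_j$. None of them is $\pm1$. By (\ref{id}), $P_0$ has no multiple zero and no zero in common with $h_0$. In particular $P_0$ is positive on $\R$. So it belongs to $\cP$, and hence to our component.

The arcs $\chi_w(\Gamma)$ stay in a fixed disc. Their images under $g_w$ are the images of $[\xi,\xi+\ii\tau\im\zeta_1]$ under $\cos\pi p$, and these shrink to a point. By (C2), $\chi_w(\la_1)$ tends to a real point $\la$. By the choice of the critical values, the real zeroes of $Q_w$ tend to simple real zeroes of $Q_0$, while $\la$ is a zero of even order.

Since $h_0(\la)\ne0$, there is a tangent vector at $P_0$ with $\dot g'(\la)=-\pi(h_0R)'(\la)\neq0$. Moving along it in the appropriate direction, we give $Q(\la)$ the sign opposite to that of $Q_0$ near $\la$. This creates two new sign changes and keeps the old ones, contrary to the choice of $P$.
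\end{proof}

\section{Change of labels}

From now on $n\ge1$. Call $e=k_{j+1}-k_j$ the \emph{length} of the pair of neighbours $(k_j,k_{j+1})$. A \emph{move} translates one such pair by $e$ or $-e$, provided that the vector $k$ stays strictly increasing.

\begin{lem}\label{move}
If $k$ and $\tilde k$ differ by a move, then $\cS_k$ and $\cS_{\tilde k}$ lie in one component of $\cV_n$.
\end{lem}
\begin{proof}
Let $(\tilde k_j,\tilde k_{j+1})=(k_{j+1},k_{j+1}+e)$. Take $(a_j,a_{j+1})=(0,e)$ and $(\tilde a_j,\tilde a_{j+1})=(e,0)$, and let all other entries of $a$ and $\tilde a$ be $1/3$. The two gluings coincide, and they send $k_j$ and $\tilde k_{j+1}$ to the same real point $\la$. Hence
$$
P_{k,a}=P_{\tilde k,\tilde a}=P_0=(z-\la)^2P_1 .
$$
Here $P_1$ has $2n$ simple nonreal zeroes, and $g_0h_0\ne0$ at each of them.

Let $\cM$ be the manifold of Lemma \ref{loc} through $P_0$. The minimum of $P$ over a small real neighbourhood of $\la$ is a smooth function of $P$, and its differential at $P_0$ is $\dot P(\la)$. If this differential vanished on the tangent space of $\cM$, it would be a functional (\ref{tan}) with some $R\neq0$. Then $g_0h_0R/P_0$ would have no poles except $\la$, and $P_1$ would divide $R$. This is impossible, since $2n>n$. So the positive polynomials in $\cM$ near $P_0$ form an open half-ball, which is a connected subset of $\cP$. By Lemma \ref{cont} it contains polynomials of both $\cS_k$ and $\cS_{\tilde k}$.
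\end{proof}

Put
$$
d(k)=\gcd_{i,j}(k_i-k_j),\qquad s(k)=k_N-k_{N-1}+\dots+(-1)^{N-1}k_1,
$$
and let $\rho(k)$ be the unordered collection of the $N$ residues $k_j\bmod2d(k)$. Moves preserve $d$, $s$ and $\rho$.

\begin{lem}\label{comb}
Increasing vectors with the same $d$, $s$ and $\rho$ are connected by moves.
\end{lem}
\begin{proof}
After a common affine change we may assume $d=1$. Then $\rho$ is given by the number $\nu$ of odd entries. A set of vectors connected by moves will be called a class.

First, every class contains a vector whose first pair has length $1$, and a vector whose last pair has length $1$. Indeed, let $e$ be the least length occurring in the class. Translate a pair of this length to the right as far as possible. The next gap becomes at most $e$, hence equal to $e$. In this way the length $e$ is carried to the right end, and from there to the left end. These moves preserve all residues modulo $e$. So all entries are congruent modulo $e$, and $e=1$.

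For $N=2$ there is one class. For $N=3$ we translate a first pair of length $1$ as far as possible and reach $(s-1,s,s+1)$.

Let $N=4$ and $b=s-1$. Every class contains a vector $(\kappa,\kappa+b,x,x+1)$. The class does not depend on $x$, and we denote it by $[\kappa]$. Translation of a whole vector by a common multiple of the lengths of its two outer pairs is a composition of moves. Hence $[\kappa]=[\kappa+b]$. If $b\ge2$, take $x=\kappa+b+1$ and translate the middle pair to obtain $(\kappa,\kappa+2,\kappa+3,\kappa+b+2)$. Now the outer pairs have lengths $2$ and $b-1$. So $[\kappa]=[\kappa+2b-2]$, and therefore $[\kappa]=[\kappa+2]$. For odd $b$ this leaves one class. For even $b$ the parity of $\kappa$ is determined by $\nu$.

Let $N\ge5$. Split the entries into pairs of neighbours, starting from the right; for odd $N$ the entry $c=k_1$ stays single. A pair can be sent arbitrarily far to the right once the pairs on its right have been sent further. So the class depends only on $c$ and on the ordered list of pairs, each taken up to translation by its length. The cases already proved can be applied inside the list. (To make room for two adjacent pairs, shift them by a large common multiple of their old and new lengths.) This gives two rules.
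\begin{itemize}
\item Two adjacent pairs with $d=1$ may be replaced by any two pairs with $d=1$ that have the same total length and the same number of odd entries.
\item The single entry and the first pair, if they have $d=1$, may be replaced by any others with $d=1$ and the same sum of $c$ and the length.
\end{itemize}

There are three kinds of pairs: \emph{mixed} ones, of odd length, and \emph{pure} ones, with both entries even or both odd. We may assume that the list contains a pair of length $1$, which we call the carrier. By the first rule the carrier can be put anywhere in the list of pairs, and every other pair matters only through its length and kind. Below, adjacency is understood with the carrier left out. Placing the carrier between two adjacent members of the list and applying the rules twice, we obtain the following operations.

(A) A pair of length at least $3$ gives two units of length to its left neighbour (for the single entry, $c\mapsto c+2$), and the kinds do not change. At the intermediate stage the carrier has length $3$. We choose its residue modulo $3$ different from that of the first entry of each of its two neighbours, so that $d=1$ on both sides.

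(B) A pure pair gives one unit to a neighbour containing an entry of the other parity, and becomes mixed. At the intermediate stage the carrier is a pure pair of length $2$, with the parity of the donor, and again $d=1$ on both sides. A mixed neighbour acquires the former kind of the donor, a pure neighbour becomes mixed, and a single entry changes parity.

By (B) we can arrange that all pure pairs have one parity, which for odd $N$ is that of $c$, and that they precede the mixed pairs. The sequence of kinds is then determined by $\nu$. By (A) we reduce the lengths of all members except the leftmost one to $1$ or $2$. The length of the leftmost pair, or the value of $c$, is then determined by $s$.
\end{proof}

\section{Connected components of the set of periodic finite-gap solutions}

It remains to see that no deformation changes $d$, $s$ or $\rho$. Let $P\in\cP^\circ$, and let $E_1,\dots,E_N$ be its zeroes in $\C_+$. Continue $p$ from infinity along all paths in $\C_+\setminus\{E_1,\dots,E_N\}$, and let $\Lambda_j$ be the set of limits at $E_j$ of the resulting branches. Each limit is an integer, and it varies continuously when $P$ and the path are deformed. So the unordered collection of the sets $\Lambda_j$ is locally constant on $\cP^\circ$. In the same way, continuation of $p$ along the real axis from $+\infty$ to $-\infty$ gives $2s+(-1)^Np$ with a locally constant integer $s$. Explicitly,
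$$
s=\frac12\int_{-\infty}^{\infty}\Bigl((\operatorname{sgn}z)^N-\frac{Q(z)}{|P(z)|^{1/2}}\Bigr)dz .
$$

For $P=P_{k,a}$, $a\in A_k$, continuation across the $j$-th slit replaces $p$ by $2k_j-p$. Crossing all slits from right to left we find $s=s(k)$. These reflections generate the group of maps $p\mapsto p+2dl$ and $p\mapsto2k_1-p+2dl$, where $d=d(k)$ and $l\in\Z$. Hence $\Lambda_j=k_j+2d\Z$. By Lemma \ref{man}, $d$, $s$ and $\rho$ are invariants of the components of $\cV_n$.

Finally, as $a\to0$, $P_{k,a}$ tends to $\prod(z-k_j)^2$. Since $|\psi|^2\le P$ on $\R$, the Lagrange formula for the leading coefficient of $\psi$ gives, for the corresponding solutions of (\ref{NLS}),
$$
\sup_{x,t}|v(x,t)|\le\sum_{j=1}^N\frac{P_{k,a}(k_j)^{1/2}}{\prod_{i\ne j}|k_j-k_i|}\longrightarrow0 .
$$
Together with Theorem \ref{red} and Lemmas \ref{man}, \ref{move} and \ref{comb}, this proves our main result.

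\begin{thm}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item The set $\cV_n$ of $\pi$-periodic $n$-gap potentials is a real-analytic manifold of dimension $2n+2$.
\item Every component of $\cV_n$ contains one of the sets $\cS_k$. Consequently every periodic $n$-gap solution of (\ref{NLS}) belongs to a continuous one-parameter family of $n$-gap solutions of the same period that tends to zero uniformly in $x$ and $t$.
\item The sets $\cS_k$ and $\cS_{\tilde k}$ lie in the same component if and only if
$$d(k)=d(\tilde k),\qquad s(k)=s(\tilde k),\qquad\rho(k)=\rho(\tilde k).$$
\end{enumerate}
\end{thm}

\begin{cor}
The components of $\cV_1$ correspond bijectively to the pairs of integers $(d,r)$ with $0\le r<d$. For $n\ge2$ the components of $\cV_n$ correspond bijectively to the quadruples of integers $(d,r,\nu,\sigma)$ such that
$$
0\le r<d,\qquad1\le\nu\le n,\qquad\sigma\equiv\nu\pmod2,
$$
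and, if $n$ is odd, $\sigma\ge\max(\nu,n+1-\nu)$.
\end{cor}

Indeed, write $k_j=r+d\kappa_j$, put $\sigma=s(\kappa)$, and let $\nu$ be the number of odd $\kappa_j$. For $n=1$ we have $\sigma=\nu=1$. In general the first three conditions are clear. For even $N$, $\sigma$ is the total length of the pairs $(\kappa_{2i-1},\kappa_{2i})$. The length of a pair is at least the number of its entries of either parity, which gives the last condition. To realize a quadruple, take $\min(\nu,N-\nu)$ pairs of length $1$. Group the remaining entries, all of one parity, into pairs of length $2$ and, for odd $N$, a single first entry. Then adjust $\sigma$ by an even number, either by moving the single entry or by lengthening one pair while keeping another of length $1$.

For example, the labels $(0,1,2)$ and $(0,5,6)$ belong to one component. The labels $(0,1,2,3)$ and $(0,1,2,5)$ belong to different components, although they have the same $d$ and $\rho$.

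\section{Exact range of the gluing parametrization}

Let $\bK(m)$ and $\bE(m)$ be the complete elliptic integrals with parameter $m$. Let $m_*$ be the unique root of $2\bE=\bK$, and put
$$
\mu_*=2(2m_*-1)\bK(m_*)^2 .
$$
The number $4\mu_*=28.109\ldots$ is the normalized bending energy of Euler's figure-eight elastica \cite{Mi}. The collision of the zeroes of $Q$ for one-gap potentials is discussed in \cite{CI}, \cite{DS}; we reduce the general case to it.

For a smooth $\pi$-periodic $v$ put $g=\frac12\operatorname{tr}\Phi$ and $M=\frac1\pi\int_0^\pi|v|^2dx$. The matrix $\Phi$ is unitary for real $z$, so $|g|\le1$ on $\R$. We use the standard asymptotic formula
\be\label{as}
g(z)=\cos\pi z-\frac{\pi M}{2z}\sin\pi z+O\bigl(|z|^{-2}e^{\pi|\im z|}\bigr),
\ee
which is uniform on bounded sets of $C^\infty$. For finite-gap potentials it means that $p=z+M/(2z)+O(z^{-2})$.

\begin{lem}\label{ell}
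Let $k=(j,j+1)$, $a\in\bar A_k$ and $a_1+a_2=1$, and write $Z_{k,a}=p-M_a/(2p)+\dots$. Then $\pi^2M_a\ge\mu_*$, with strict inequality if $a_1a_2=0$.
\end{lem}
\begin{proof}
Put $\mu(m)=4\bK\,(3\bE-(2-m)\bK)$, so that $\mu(0)=\pi^2$ and $\mu(m_*)=\mu_*$. The differentiation formulas for $\bK$ and $\bE$ give
$$
\frac{d\mu}{dm}=\frac{2\bK^2}{m(1-m)}\,\omega(\bE/\bK),\qquad\omega(y)=3y^2-2(2-m)y+1-m .
$$
The function $y=\dn^2x$ has mean $\bE/\bK$ and satisfies $y_{xx}=-2\omega(y)$. By Jensen's inequality $\omega(\bE/\bK)<0$, so $\mu$ is strictly decreasing.

If $a_1a_2=0$, then up to translation $Z=\sqrt{p^2-1}$, and $\pi^2M_a=\pi^2>\mu_*$. Otherwise $P_{k,a}$ belongs to a one-gap potential $u$ with $M=M_a$, and $Q$ has a double zero at the point of angle $6\pi$. A real shift of $z$ multiplies $u$ by an exponential and does not change $\varrho=|u|^2$. So we may take $Q=z^2$. Then $p'=Q/\sqrt P$, $P=f^2-\psi\varphi$ and (\ref{Wx}) give
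$$
P=z^4+Mz^2+\alpha_1z+\alpha_0,\qquad f=z^2+\tfrac12(M-\varrho),\qquad\psi=uz+\tfrac{\ii}2u_x,
$$
$$
\varrho_x^2=16\alpha_0\varrho-4\varrho(\varrho-M)^2-4\alpha_1^2 .
$$
The periodic function $\varrho$ is not constant, for otherwise $u$ would be an exponential, which is zero-gap. Hence $\varrho=\varrho_1+\beta^2\dn^2(\beta(x-x_0))$ with some parameter $m$ and $\pi\beta\ge2\bK$. The mean of $\varrho$ and the sum of the roots of the cubic give
$$
M=\varrho_1+\beta^2\bE/\bK,\qquad2M=3\varrho_1+\beta^2(2-m).
$$
It follows that $M=\beta^2(3\bE/\bK-2+m)$ and $\min\varrho=\beta^2(2\bE/\bK-1)$. Since $\varrho\ge0$, we have $m\le m_*$, and $\pi^2M\ge\mu(m)\ge\mu_*$.
\end{proof}

\begin{thm}\label{mass}
Let $v$ be smooth and $\pi$-periodic, and let $\pi\int_0^\pi|v|^2dx<\mu_*$. Then all zeroes of $g'$ are real and simple. In particular, if $v\in\cV_n$, then $P=P_{k,a}$ for unique labels $k$ and a unique $a\in A_k$. For every $n\ge1$ the last assertion becomes false if $\mu_*$ is replaced by a larger number.
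\end{thm}
\begin{proof}
Let $v$ be any smooth periodic potential for which $g'$ has a nonreal or a multiple zero. We show that $M\ge M_a$ for some $a$ as in Lemma \ref{ell}.

Consider the potentials $\tau v$, $0\le\tau\le1$. By (\ref{as}) and Rouch\'e's theorem, the zeroes of $g'$ outside a fixed disc are simple and real, and their number inside the disc is constant. At $\tau=0$ all of them are simple and real. So there is $\tau\le1$ for which all zeroes are real and one of them, $\la$, is multiple. Let $g$ now denote the function of this potential $\tau v$.

By (\ref{as}), the components of the preimage under $g$ of any small disc are bounded. All critical values lie in $[-1,1]$, so $g$ is a covering over $\C\setminus[-1,1]$. Hence each local solution $Y$ of $g(Y(p))=\cos\pi p$, with $p$ and $Y$ in $\C_+$, extends to a holomorphic map $Y:\C_+\to\C_+$. It is continuous up to $\R$, because its cluster set at a real point is bounded, connected and discrete. By (\ref{as}),
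$$
\im Y(\ii\eta)=\eta+\frac{\tau^2M}{2\eta}+O(\eta^{-2}),\qquad\eta\to+\infty .
$$

If $|g(\la)|<1$, at least two arcs of $g^{-1}[-1,1]$ go from $\la$ into $\C_+$, and we take a sector between two consecutive ones. If $g(\la)=\pm1$, then $g\mp1$ vanishes to an even order, at least four. Then there is at least one such arc, and we take a sector next to it. Choose $Y$ so that it maps a small half-disc centred at a real point $b$ into this sector, with $Y(b)=\la$.

There is then an integer $j$ with $j\le b\le j+1$ such that $Y$ maps each nondegenerate interval among $[j,b]$ and $[b,j+1]$ to a simple arc that leaves $\la$ into $\C_+$. Such an arc does not return to $\R$, since $\im g$ cannot vanish on the boundary of a bounded domain. As $g'\ne0$ in $\C_+$, uniqueness of path lifting shows that $Y$ respects (\ref{glue}) with $k=(j,j+1)$ and $a=(b-j,\,j+1-b)$.

Therefore $F=Y\circ Z_{k,a}^{-1}$ is a holomorphic map of $\C_+$ into itself, and $F(z)/z\to1$ at infinity in nontangential directions. The Nevanlinna representation gives $\im F(z)\ge\im z$. Putting $z=Z_{k,a}(\ii\eta)$ we obtain $M\ge\tau^2M\ge M_a$. With Lemmas \ref{ell} and \ref{cell} this proves the first two assertions.

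For sharpness take $u=\sqrt m\,\beta\cn(\beta x)$ with $m=m_*$ and $\beta=2\bK/\pi$. System (\ref{Wx}) holds with
$$
f=z^2+\tfrac14(2m-1)\beta^2-\tfrac12u^2,\qquad\psi=uz+\tfrac{\ii}2u_x,\qquad P=z^4+(m-\tfrac12)\beta^2z^2+\tfrac1{16}\beta^4 .
$$
Here $M=\beta^2(\bE/\bK-1+m)=(m-\frac12)\beta^2$, so $\pi^2M=\mu_*$ and $Q=z^2$. The potential $e^{\ii x}u$, which corresponds to a real shift of $z$, is $\pi$-periodic and one-gap, and its $g'$ has a multiple zero. The argument above gives $a$ with $a_1+a_2=1$ and $\pi^2M_a=\mu_*$. By Lemma \ref{ell}, $a_1a_2\ne0$. Add $n-1$ distant labels with small positive $a_j$. The resulting polynomial lies in $\cP$, and its $Q$ has a double zero, so its potentials lie in no $\cS_k$. By Lemma \ref{cont}, their value of $\pi^2M$ is as close to $\mu_*$ as we wish.
\end{proof}

\begin{thebibliography}{99}

\bibitem{K} V.P. Kotlyarov, Periodic problem for the Schr\"odinger nonlinear equation, in: Voprosy matematicheskoi fiziki i funkcionalnogo analiza {\bf 1}, Naukova Dumka, Kiev, 1976, 121--131. English translation: arXiv:1401.4445.

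\bibitem{IK} A.R. Its, V.P. Kotlyarov, Explicit formulas for solutions of the Schr\"odinger nonlinear equation, Dokl. Akad. Nauk Ukrain. SSR, Ser. A (1976), 965--968.

\bibitem{Pr} E. Previato, Hyperelliptic quasi-periodic and soliton solutions of the nonlinear Schr\"odinger equation, Duke Math. J. {\bf 52} (1985), 329--377.

\bibitem{MO} V.A. Marchenko, I.V. Ostrovskii, A characterization of the spectrum of the Hill operator, Mat. Sb. {\bf 97} (1975), 540--606.

\bibitem{Kor} E. Korotyaev, Marchenko--Ostrovski mapping for periodic Zakharov--Shabat systems, J. Differential Equations {\bf 175} (2001), 244--274.

\bibitem{GS} P.G. Grinevich, M.U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, Physica D {\bf 87} (1995), 73--98.

\bibitem{CI} A. Calini, T. Ivey, Finite-gap solutions of the vortex filament equation: isoperiodic deformations, J. Nonlinear Sci. {\bf 17} (2007), 527--567.

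\bibitem{BG} A. Bogatyr\"ev, Q. Gendron, The space of solvable Pell--Abel equations, arXiv:2306.00884.

\bibitem{KLTZ} T. Kappeler, P. Lohrmann, P. Topalov, N.T. Zung, Birkhoff coordinates for the focusing NLS equation, Comm. Math. Phys. {\bf 285} (2009), 1087--1107.

\bibitem{GK} S. Grushevsky, I. Krichever, The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces, Surveys in Differential Geometry {\bf 14} (2009), 111--129.

\bibitem{Po} Ch. Pommerenke, Univalent Functions, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{AB} L. Ahlfors, L. Bers, Riemann's mapping theorem for variable metrics, Ann. of Math. {\bf 72} (1960), 385--404.

\bibitem{Mi} T. Miura, Li--Yau type inequality for curves in any codimension, Calc. Var. Partial Differential Equations {\bf 62} (2023), article 216.

\bibitem{DS} B. Deconinck, B.L. Segal, The stability spectrum for elliptic solutions to the focusing NLS equation, Physica D {\bf 346} (2017), 1--19.

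\end{thebibliography}
\end{document}
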